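\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Azimuthal Correlation in Charged Weak-Current Processes\\
to All Orders near Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the azimuthal distribution of hadrons in charged weak-current scattering when the Bjorken variable $x_H$ is close to one. In this region the order-$\alpha_s$ predictions for the asymmetries receive corrections $[\alpha_s\ln(1-x_H)]^n$ which do not cancel in ratios of cross sections. We sum them to all orders for $\langle\cos\phi\rangle$, $\langle\cos2\phi\rangle$, $\langle\sin\phi\rangle$ and $\langle\sin2\phi\rangle$, keeping the dependence on the hadron energy and on the transverse momentum cutoff. Each harmonic is power suppressed, but it factorizes at its own leading power and is modified by a single evolution factor. For a large number of colors these factors are powers of $\alpha_s(Q)/\alpha_s(M_f)$, where $M_f$ is the mass of the hadronic final state. For three colors we prove narrow bounds on them. The result reproduces the threshold limits of the known $T$-odd terms at order $\alpha_s^2$ and of $F_L$ at order $\alpha_s^3$.
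\end{abstract}
\maketitle

\section{Introduction}

In the QCD-improved parton model a semi-inclusive cross section is built from parton distributions, fragmentation functions and a hard cross section which is expanded in $\alpha_s$. A fixed order of this expansion is reliable when the process has one large scale. As the Bjorken variable $x_H$ approaches one, the mass $M_f$ of the hadronic final state becomes much smaller than the momentum transfer $Q$. Logarithms of $Q/M_f$ then appear at every order and have to be summed.

The azimuthal distribution of the observed hadron was proposed as a test of QCD by Georgi and Politzer~\cite{gp}. Cahn~\cite{cahn} pointed out the competing effect of intrinsic transverse momentum, and M\'endez {\it et al.}~\cite{mendez} treated neutrino beams. Chay, Ellis and Stirling~\cite{ces} isolated the perturbative effect with a transverse momentum cutoff $p_c$. Chay and Kim~\cite{ck} applied this method to all the charged weak-current processes at order $\alpha_s$. They found that $\langle\cos\phi\rangle$ for pions is negative, that it is larger in magnitude for incoming antileptons, and that $\alpha_s$ drops out of it. The $T$-odd harmonics $\sin\phi$ and $\sin2\phi$ begin at order $\alpha_s^2$, where they were calculated in Refs.~\cite{hhk,abele}.

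Much more is now known about the cross section averaged over $\phi$. It has been calculated to next-to-next-to-leading order at finite transverse momentum~\cite{dong}. The cross section integrated over transverse momentum is known to the same order for charged currents~\cite{nnlo} and to third order for photon exchange~\cite{n3lo}, and its threshold logarithms have been summed~\cite{thr}. For the azimuthal harmonics, factorization has been developed at small transverse momentum, where it involves new nonperturbative functions~\cite{tmd}. To our knowledge no threshold resummation has been given for any of them. Standard methods do not apply directly, because the $\cos\phi$ and $\cos2\phi$ terms are suppressed by $M_f/Q$ and $M_f^2/Q^2$.

In this paper we carry out this resummation at next-to-leading logarithmic (NLL) accuracy, using only ordinary parton distributions and fragmentation functions. The main observation is that each harmonic is an interference between two polarizations of the $W$ boson, and each polarization is needed only at the power at which it first appears. The closest earlier work concerns the square of the longitudinal amplitude, in $F_L$ at large $x_H$~\cite{ass,mv} and in the distribution of the thrust axis~\cite{hk}. We use the operator basis of soft-collinear effective theory (SCET)~\cite{bgsw}, the angular momentum selection rule of Ref.~\cite{kms}, and the unitarity method for anomalous dimensions~\cite{chw}. One-loop anomalous dimensions of power-suppressed currents have been calculated diagrammatically~\cite{bgsw,anom}, and we do not claim them as new. We derive the two helicity components that we need directly, in a form in which their evolution can be bounded.

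In Sec.~II we decompose the cross section according to the $W$ polarization and factorize it near threshold. In Sec.~III we derive the evolution equations and the resummed asymmetries, Eqs.~(\ref{main})--(\ref{sin}). In Sec.~IV we bound the solutions, compare with fixed-order results and give the logarithms at order $\alpha_s^2$. The consequences and limitations are discussed in Sec.~V, and Sec.~VI is the conclusion.

\section{Cross Sections}

We consider $\ell(k_1)+p(P_1)\to\ell'(k_2)+h(P_2)+X$ with $q=k_1-k_2$, and we neglect quark and lepton masses. The hadronic variables are
\begin{equation}
Q^2=-q^2,\quad x_H=\frac{Q^2}{2P_1\cdot q},\quad y=\frac{P_1\cdot q}{P_1\cdot k_1},\quad z_H=\frac{P_1\cdot P_2}{P_1\cdot q}.
\end{equation}
The hadron has transverse momentum $P_T$ with respect to ${\bf q}$ in the Breit frame. Its azimuthal angle $\phi$ is measured from ${\bf k}_{1T}$, counterclockwise about ${\bf q}$. We write $\bar x=1-x$ for any variable $x$, and $a_s=\alpha_s/4\pi$. The threshold region is
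\begin{equation}
\lambda^2\equiv\frac{M_f^2}{Q^2}=\frac{1-x_H}{x_H}\to0,\qquad y,\ z_H,\ \frac{P_T}{M_f}\ \mbox{fixed},\qquad M_f\gg\Lambda_{\rm QCD}.
\end{equation}

We label the polarization of the $W$ boson by $m=0,1,2$, where $m-1$ is its spin along ${\bf q}$. The lepton helicities are fixed, so the cross section has the form
\begin{equation}
\frac{d\sigma}{dx_H\,dy\,dz_H\,dP_T^2\,d\phi}=\frac{\sigma_0}{2\pi}\sum_{m,n}l_ml_n\,e^{i(m-n)\phi}\,W_{mn},\qquad
\sigma_0=\frac{G_F^2m_W^4Q^2}{\pi y(Q^2+m_W^2)^2},
\label{xs}
\end{equation}
with an extra factor $1/2$ for unpolarized $e^\pm$ beams. The matrix $W_{mn}$ is hermitian, and the components of the lepton current are
\begin{equation}
l=(1,-\sqrt{2\bar y},\bar y)\ \ \mbox{for }\nu,e^-,\qquad l=(\bar y,-\sqrt{2\bar y},1)\ \ \mbox{for }\bar\nu,e^+ .
\label{lep}
\end{equation}

At order $\alpha_s$ a quark produces nonzero $P_T$ through $q(p_1)+W^*\to q'(p_2)+g(p_3)$. Let $x=Q^2/2p_1\cdot q$ and $z=p_1\cdot p_2/p_1\cdot q$. For an incoming neutrino the squared matrix element is proportional to $(k_1\cdot p_1)^2+(k_2\cdot p_2)^2$~\cite{ck}. The two terms belong to gluon helicities $-$ and $+$, and
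\begin{equation}
\frac{k_2\cdot p_2}{k_1\cdot p_1}=\left|\sqrt{xz}-\sqrt{\bar y\bar x\bar z}\,e^{i\phi}\right|^2 .
\end{equation}
The corresponding amplitudes are $\sum_ml_me^{im\phi}A^\mp_m$, with
\begin{equation}
A^-=\frac{(1,0,0)}{\sqrt{\bar x\bar z}},\qquad
A^+=\frac{\bigl(xz,\ \sqrt{2xz\bar x\bar z},\ \bar x\bar z\bigr)}{\sqrt{\bar x\bar z}} .
\label{tree}
\end{equation}
With $\rho_{mn}=A_m^-A_n^{-*}+A_m^+A_n^{+*}$, the quark contribution is
\begin{align}
W_{mn}={}&2C_Fa_s\sum_{q,q'}|V_{q'q}|^2\int_{x_H}^1\frac{dx}{x}\int_{z_H}^1\frac{dz}{z}\,
\delta\Bigl(P_T^2-z_H^2Q^2\frac{\bar x\bar z}{xz}\Bigr)F_q\Bigl(\frac{x_H}{x},\mu\Bigr)\nonumber\\
&\times\Bigl[\rho_{mn}(x,z)\,D_{q'}\Bigl(\frac{z_H}{z},\mu\Bigr)+(-1)^{m-n}\rho_{mn}(x,\bar z)\,D_g\Bigl(\frac{z_H}{z},\mu\Bigr)\Bigr].
\label{lo}
\end{align}
Here $F_q$ is the quark distribution, $D_j$ are the fragmentation functions and $V$ is the CKM matrix. In the second term the hadron comes from the gluon, and the quark is at the angle $\phi+\pi$. Antiquarks follow from $m\to2-m$ and $\phi\to-\phi$.

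Equation~(\ref{tree}) shows that $A^+_m/A^+_0$ is of order $\lambda^m$. We now show that this counting holds at all orders and leads to factorization. We use SCET in the same way as for inclusive scattering near threshold~\cite{bnp}. The final state is one jet along ${\bf q}$, accompanied by soft radiation. At the scale $Q$ the weak current is matched onto operators made of collinear quark fields $\chi$, transverse collinear gluon fields ${\cal A}$ and transverse derivatives. Every additional field or derivative costs a factor $\lambda$, and no soft fields occur in the operators through order $\lambda^2$~\cite{bgsw}. At leading twist only one field, without derivatives, is taken from the proton. We first let it be a left-handed quark $\chi_p$.

The hard coefficients are invariant under rotations about ${\bf q}$. The incoming quark has spin $+1/2$ along this axis, so for polarization $m$ the jet fields must create angular momentum $m-1/2$. Helicity is conserved along every quark line. The line of the incoming quark therefore contributes $-1/2$ to the jet, and any additional quark-antiquark pair contributes zero. Each gluon field or transverse derivative contributes $\pm1$. Hence the operator is at least of order $\lambda^m$. At this order it contains exactly $m$ gluon fields or derivatives, each with angular momentum $+1$.

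A derivative acting on all the jet fields gives the total transverse momentum of the jet. This is balanced only by soft radiation and is of order $\lambda^2Q$, so such operators are of higher order. With the Dirac structure suppressed, the leading operators are therefore
\begin{align}
m=0:&\quad O_0=\bar\chi\,\chi_p,\nonumber\\
m=1:&\quad O_1(u)=\bar\chi\,{\cal A}_+\chi_p,\label{ops}\\
m=2:&\quad O_2(u)=\bar\chi\,(\partial_+{\cal A}_+)\chi_p,\qquad O_2'=\bar\chi\,{\cal A}_+{\cal A}_+\chi_p.\nonumber
\end{align}
The subscript $+$ denotes angular momentum $+1$, and $u$ is the fraction of the jet momentum carried by $\bar\chi$.

The value of $m$ is fixed at the hard vertex. An insertion of the power-suppressed SCET Lagrangian cannot change it and only raises the power of $\lambda$. Thus $W_{mn}$ is of order $\lambda^{m+n}$ relative to $W_{00}$, and at this order only the leading Lagrangian is needed. Soft gluons then couple only to the total color of the jet fields, which is a triplet for every operator in Eq.~(\ref{ops}). They decouple into the same two Wilson lines as in inclusive scattering, and they combine with the matrix element of $\chi_p$ into the ordinary distribution $F_q$~\cite{bnp}.

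We must also consider operators which take a gluon or an antiquark from the proton. A gluon produces a quark-antiquark jet, at order $\lambda$ for $m=0,2$ and at order $\lambda^2$ for $m=1$. An antiquark contributes to $m=2$ at order $\lambda^0$. These operators can enter the quark channel only through the emission of one or two soft quarks, respectively, each of which costs a further factor $\lambda$. Counting all the operators, amplitudes with soft quarks in the final state are at least of order $\lambda$, $\lambda^2$ and $\lambda^2$ for $m=0,1,2$. Their products are suppressed relative to $\lambda^{m+n}$ unless $m=n=2$. We exclude $W_{22}$, which does not affect the asymmetries at leading power.

For all other components the quark contribution is, up to power corrections,
\begin{equation}
W_{mn}=\sum_{q,q'}|V_{q'q}|^2\int_{x_H}^1\frac{dx}{x}\,F_q\Bigl(\frac{x_H}{x},\mu\Bigr)\sum_{O,\tilde O}C_O\otimes C^*_{\tilde O}\otimes G_{O\tilde O}(s,z_H,P_T,\mu).
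\label{fact}
\end{equation}
Here $O$ and $\tilde O$ run over the operators in Eq.~(\ref{ops}) for $m$ and $n$. The $C_O$ are their hard coefficients, $\otimes$ denotes integration over momentum fractions, and $s=Q^2\bar x/x$ is the squared mass of the jet. The function $G_{O\tilde O}$ is the vacuum matrix element of the jet fields, summed over final states which contain the observed hadron. It is an off-diagonal version of the fragmenting jet function~\cite{fjf}. For $P_T\gg\Lambda_{\rm QCD}$ it is a perturbative kernel convoluted with the $D_j$.

By boost invariance along ${\bf q}$, the jet function depends on $Q$ only through its normalization. The cutoff $P_T>p_c$ implies $4p_c^2\le s\le M_f^2$. At fixed $p_c/M_f$ it therefore has no large logarithms when $\mu\simeq M_f$, and we can use its lowest order. This comes from the quark-gluon state, to which $O_2'$ does not contribute.

We normalize $O_m(u)$ so that its tree matrix element in this state is $A^+_m\,\delta(u-z)$. Then $C_m(u)=1+O(\alpha_s)$ at $\mu=Q$. At $\mu\simeq M_f$ all the large logarithms are contained in
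\begin{equation}
U=|C_0(\mu)|^2,\qquad R_m(z)=\frac{C_m(z,\mu)}{C_0(\mu)} .
\end{equation}
The first is the Sudakov factor of inclusive scattering~\cite{bnp},
\begin{equation}
\ln U=-\int_{\mu^2}^{Q^2}\frac{d\mu'^2}{\mu'^2}\Bigl[\Gamma_{\rm cusp}\ln\frac{Q^2}{\mu'^2}-6C_Fa_s\Bigr],
\label{sud}
\end{equation}
where $\Gamma_{\rm cusp}=4C_Fa_s+\cdots$ and the running of $a_s$ are kept to two loops. It cancels in the asymmetries, while $R_1$ and $R_2$ do not.

\section{Azimuthal Asymmetry}

To find $R_m$, consider the amplitude ${\cal T}_m$ for producing a quark and a gluon of helicity $+$, including one loop in the jet sector. The ratio
\begin{equation}
{\cal R}_m=\frac{{\cal T}_m/A_m^+}{{\cal T}_0/A_0^+}
\end{equation}
does not depend on $\mu$. It is infrared finite, because the infrared divergences form a factor which depends only on the momenta and colors of the partons.

The operator $O_2'$ does not contribute to ${\cal T}_2$ at one loop. In light-cone gauge such a graph would merge two of its fields into one parton. The possible pairs carry angular momentum $2$ and $+1/2$, which cannot be carried by one gluon and by one left-handed quark, respectively. Hence $R_2$ obeys a closed equation at this order, as does $R_1$.

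The jet matrix elements contain the single scale $-s-i0$. The hard coefficients are real, since all hard invariants are spacelike. The cut calculated below is finite, so only one power of the logarithm occurs and
\begin{equation}
{\cal R}_m=R_m+a_s\Bigl[(H_mR_m)\ln\frac{-s-i0}{\mu^2}+\mbox{real terms without logarithms}\Bigr],
\label{ratio}
\end{equation}
where $H_m$ is a real linear operator on functions of $z$. Independence of $\mu$ gives
\begin{equation}
\frac{\partial R_m}{\partial\tau}=-H_mR_m,\qquad R_m\big|_{\tau=0}=1,\qquad
\tau=\frac1{\beta_0}\ln\frac{\alpha_s(\mu)}{\alpha_s(Q)},
\label{rge}
\end{equation}
with $\beta_0=11N_c/3-2n_f/3$. Equation~(\ref{ratio}) also gives ${\rm Im}\,{\cal R}_m=-\pi a_sH_mR_m$. We can therefore obtain $H_m$ from unitarity, as in Ref.~\cite{chw}.

The only cut is the rescattering $qg\to qg$, which conserves both helicities. Let $\Theta$ be the scattering angle in the rest frame of the pair, and let $v=\sin^2(\Theta/2)$ and $c=\cos(\Theta/2)$. With $\hat t=-sv$ and $\hat u=-sc^2$, the tree amplitude for opposite helicities is
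\[
2g^2c\,\frac{\hat u\,T^bT^a+s\,T^aT^b}{\hat t},
\]
where $a$ and $b$ are the colors of the incoming and outgoing gluon. In the triplet channel $T^bT^a\to C_F$ and $T^aT^b\to-1/2N_c$. The amplitude becomes $g^2{\cal M}$, with
\begin{equation}
{\cal M}=N_c\frac{c^3}{v}+\frac{c}{N_c}.
\label{M}
\end{equation}
The two-body phase space is $1/8\pi$ times an angular average $\langle\cdots\rangle$. The absorptive part of an amplitude with tree value $f$ is thus $\pi a_s\langle{\cal M}f'\rangle$, where the prime refers to the intermediate state.

We describe the direction of the quark in this frame by a unit spinor $(\eta_1,\eta_2)$, with $z=|\eta_1|^2$. Up to factors independent of the direction, the amplitudes $A_m^+$ with their azimuthal phases are
\begin{equation}
f_m=\frac{\eta_1^{2-m}\eta_2^m}{\eta_2^*}.
\end{equation}
The overall phase of the spinor enters $f_m$ three times, as required for helicities which differ by $3/2$. Equation~(\ref{M}) holds when the overlap $c=\eta_1'\eta_1^*+\eta_2'\eta_2^*$ is real and positive. For a general phase it reads
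\[
{\cal M}=\frac{N_c\,c^{*3}}{1-|c|^2}+\frac{c^{*2}}{N_c\,c}.
\]
Subtracting the cut of ${\cal T}_0$ from that of ${\cal T}_m$, we find
\begin{align}
(H_mR)(z)&=\Bigl\langle{\cal M}\Bigl[\frac{f_0'}{f_0}R(z)-\frac{f_m'}{f_m}R(z')\Bigr]\Bigr\rangle\nonumber\\
&=E_m(z)R(z)+\int_0^1dz'\,K_m(z,z')\bigl[R(z)-R(z')\bigr].
\label{H}
\end{align}
Here $E_m=\langle{\cal M}(f_0'/f_0-f_m'/f_m)\rangle$, and $K_m$ is the average of ${\cal M}f_m'/f_m$ at fixed $z'$. The forward singularity cancels separately in the two terms.

We first calculate $E_m$. Take $(\eta_1,\eta_2)=(\sqrt z,\sqrt{\bar z})$ and
\begin{equation}
\eta_1'=c\sqrt z-w\sqrt{v\bar z},\qquad \eta_2'=c\sqrt{\bar z}+w\sqrt{vz},\qquad |w|=1,
\end{equation}
with $c=\sqrt{1-v}$. The angular average is uniform in $v$ and in the phase of $w$. The average over $w$ is
\begin{equation}
\oint\frac{dw}{2\pi i}\,\frac{\eta_1'^{\,2-m}\eta_2'^{\,m}}{c\sqrt{\bar z}\,w+\sqrt{vz}}
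=\theta(\bar z-v)\,\frac{f_m}{c^3}\Bigl(1-\frac v{\bar z}\Bigr)^m .
\end{equation}
Indeed, the only pole lies inside the circle when $v<\bar z$. At the pole, $\eta_1'=\sqrt z/c$ and $\eta_2'=(\bar z-v)/(c\sqrt{\bar z})$. It follows that
\begin{equation}
E_m(z)=\int_0^{\bar z}dv\Bigl[\frac{N_c}{v}+\frac1{N_c\bar v}\Bigr]\Bigl[1-\Bigl(1-\frac v{\bar z}\Bigr)^m\Bigr]=N_cS_m+\frac{\epsilon_m(z)}{N_c},
\label{E}
\end{equation}
where
\begin{equation}
S_1=1,\quad S_2=\frac32,\quad \epsilon_1=-1-\frac{\ln z}{\bar z},\quad
\epsilon_2=-\frac{1-3z}{2\bar z}-\frac{(1-2z)\ln z}{\bar z^2}.
\label{eps}
\end{equation}
The integral in Eq.~(\ref{E}) shows that $0\le\epsilon_m(z)\le\ln(1/z)$.

To calculate $K_m$ we take $(\eta_1',\eta_2')=(\sqrt{z'},\omega\sqrt{\bar z'})$ with $|\omega|=1$. The average is uniform in $z'$ and in the phase of $\omega$. With $a=\sqrt{zz'}$ and $b=\sqrt{\bar z\bar z'}$ we have $c=a+b\omega$, and
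\begin{equation}
K_m=\Bigl(\frac{z'}z\Bigr)^{1-\frac m2}\Bigl(\frac{\bar z'}{\bar z}\Bigr)^{\frac{m-1}2}
\oint\frac{d\omega}{2\pi i\omega}\Bigl[N_c\frac{\omega^{m-2}(a\omega+b)^3}{1-|a+b\omega|^2}+\frac{\omega^{m-1}(a\omega+b)^2}{N_c(a+b\omega)}\Bigr].
\end{equation}
In the first term $1-|a+b\omega|^2=|\sqrt{z\bar z'}-\omega\sqrt{\bar zz'}|^2$. The average of $\omega^k$ divided by this expression is $r^{|k|}/|z-z'|$, where $r$ is the smaller of $\sqrt{\bar zz'/z\bar z'}$ and its inverse. The second term has a pole at $\omega=-a/b$, which is inside the circle when $z+z'<1$. For $m=1$ it also has a pole at $\omega=0$. Using $b^2-a^2=1-z-z'$, we obtain
\begin{align}
K_1={}&N_c\Bigl[\frac{\bar z}{\bar z'}\frac{\theta(z-z')}{z-z'}+\frac{z'\bar z'}{z\bar z}\frac{\theta(z'-z)}{z'-z}-\frac{\bar z\bar z'}{z}\Bigr]\nonumber\\
&+\frac1{N_c}\Bigl[\theta(1-z-z')\,z'\Bigl(2-\frac{zz'}{\bar z\bar z'}\Bigr)+\theta(z+z'-1)\frac{\bar z\bar z'}{z}\Bigr],\label{K1}\\
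K_2={}&N_c\Bigl[\frac{\bar z}{\bar z'}\frac{\theta(z-z')}{z-z'}+\frac{\bar z'^2}{\bar z^2}\frac{\theta(z'-z)}{z'-z}\Bigr]
+\frac{\theta(1-z-z')}{N_c}\frac{(1-z-z')^2}{\bar z^2\bar z'}.\label{K2}
\end{align}
Both kernels are integrable at $z'=0$ and $z'=1$, so no endpoint divergence arises.

The cut also fixes the leading imaginary part of $W_{mn}$. The other corrections to the jet function at this order are the real part of the loop and the tree graphs with three partons. A reflection of the momenta in the hadron plane turns a tree amplitude into its complex conjugate, up to a phase independent of $m$. The three-parton terms are therefore real after integration over the unobserved partons.

We can now state the resummed cross section. For $(m,n)\ne(2,2)$, $W_{mn}$ is $U$ times the right-hand side of Eq.~(\ref{lo}), evaluated at $\mu=M_f$ with the replacement
\begin{equation}
A_m^+\to A_m^+\Bigl(1+i\pi a_s\frac{\partial}{\partial\tau}\Bigr)R_m(z,\tau),\qquad R_0=1,\quad R_{1,2}=e^{-\tau H_{1,2}}\,1 .
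\label{main}
\end{equation}
The real and imaginary parts each have relative corrections of order $\alpha_s$ at fixed $\tau$, in addition to power corrections.

Next we form the asymmetries at fixed $x_H$ and $y$, with $P_T>p_c$ and any fixed range of $z_H$. We assume that $F_{\bar q}\ll F_q$ and $F_g\lesssim F_q$ at large momentum fraction. Incoming gluons then correct $W_{00}$, $W_{10}$ and $W_{20}$ only at relative order $\lambda^2$. For $W_{20}$ this is because the two leading gluon operators absorb opposite gluon helicities and do not interfere. For a function $\psi(x,z)$ define
\begin{align}
I_\pm[\psi]={}&\sum_{q,q'}|V_{q'q}|^2\int dz_H\int_{x_H}^1\frac{dx}x\int_{z_H}^1\frac{dz}z\,
\theta\Bigl(z_H^2Q^2\frac{\bar x\bar z}{xz}-p_c^2\Bigr)F_q\Bigl(\frac{x_H}x,M_f\Bigr)\nonumber\\
&\times\Bigl[\psi(x,z)D_{q'}\Bigl(\frac{z_H}z,M_f\Bigr)\pm\psi(x,\bar z)D_g\Bigl(\frac{z_H}z,M_f\Bigr)\Bigr].
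\end{align}
At leading power, Eq.~(\ref{xs}) gives $\langle e^{-im\phi}\rangle=(l_m/l_0)\,W_{m0}/W_{00}$, with numerator and denominator integrated over the cuts. Therefore
\begin{equation}
\langle\cos\phi\rangle=-2\kappa\,\frac{I_-\bigl[z^{3/2}(\bar x\bar z)^{-1/2}R_1\bigr]}{I_+\bigl[(1+z^2)/\bar x\bar z\bigr]},\qquad
\langle\cos2\phi\rangle=\kappa^2\,\frac{I_+\bigl[zR_2\bigr]}{I_+\bigl[(1+z^2)/\bar x\bar z\bigr]},
\label{cos}
\end{equation}
where $\kappa=\bar y^{1/2}$ for $\nu$ and $e^-$, and $\kappa=\bar y^{-1/2}$ for $\bar\nu$ and $e^+$. The $T$-odd moments are
\begin{equation}
\langle\sin m\phi\rangle=\langle\cos m\phi\rangle\Big|_{R_m\to\pi a_s(M_f)H_mR_m},\qquad m=1,2 .
\label{sin}
\end{equation}
At $\tau=0$ the first formula in Eq.~(\ref{cos}) is the threshold limit of the result of Ref.~\cite{ck}.

\section{Quantitative Analysis}

The size of the effect can be determined without solving Eq.~(\ref{rge}) numerically. We will show that, for $m=1,2$ and $\tau\ge0$,
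\begin{equation}
z^{\tau/N_c}\,e^{-\gamma\tau^2/2}\ \le\ e^{N_cS_m\tau}R_m(z,\tau)\ \le\ 1,\qquad \gamma=\frac{\pi^2}6+\frac1{N_c^2}.
\label{bound}
\end{equation}

Let $w_1=z$ and $w_2=\bar z$. Equations~(\ref{K1}) and (\ref{K2}) show that $w_m(z)K_m(z,z')$ is symmetric in $z$ and $z'$. It is also nonnegative. For $K_2$ and for the $1/N_c$ part of $K_1$ this is evident. For the $N_c$ part of $K_1$ with $z'<z$, it follows from $1/[\bar z'(z-z')]\ge\bar z'/z$, and symmetry gives the other case.

In $L^2(w_m\,dz)$ the operator $\tilde H_m=H_m-N_cS_m$ thus has the quadratic form
\begin{equation}
\int dz\,w_m\frac{\epsilon_m}{N_c}R^2+\frac12\int dz\,dz'\,w_m(z)K_m(z,z')\bigl[R(z)-R(z')\bigr]^2 .
\end{equation}
We take $\tilde H_m$ to be the self-adjoint operator of this form, defined on all functions for which it is finite. The form is closed and nonnegative, and it does not increase under $R\to|R|$ or $R\to\min(R,1)$. By the Beurling--Deny criteria~\cite{rs}, $e^{-\tau\tilde H_m}$ then preserves positivity and does not increase the supremum norm. This proves the upper bound.

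For the lower bound we need one estimate. When $z'<z$, the $N_c$ part of either kernel is at most $N_c/(z-z')$. The $1/N_c$ parts are at most $2z'/N_c$ for $m=1$ and $1/N_c$ for $m=2$. Dropping the negative contribution of $z'>z$, we get
\begin{equation}
\int_0^1dz'\,K_m(z,z')\ln\frac z{z'}\le N_c\frac{\pi^2}6+\frac1{N_c}=N_c\gamma .
\label{est}
\end{equation}
Let $\varphi(z,\tau)$ be the left-hand side of Eq.~(\ref{bound}). It lies in the domain of $\tilde H_m$, since $K_m$ is bounded by a constant times $1/|z-z'|$. The inequality $1-e^{-X}\le X$ gives $\varphi(z)-\varphi(z')\le\varphi(z)(\tau/N_c)\ln(z/z')$. Using Eq.~(\ref{est}) and $\epsilon_m\le\ln(1/z)$, we find
\begin{equation}
(\partial_\tau+\tilde H_m)\varphi\le\varphi\Bigl[\frac{\ln z+\epsilon_m}{N_c}-\gamma\tau+\gamma\tau\Bigr]\le0 .
\end{equation}
Since $\varphi=1$ at $\tau=0$, it follows that
\begin{equation}
e^{N_cS_m\tau}R_m-\varphi=-\int_0^\tau d\tau'\,e^{-(\tau-\tau')\tilde H_m}(\partial_{\tau'}+\tilde H_m)\varphi\ \ge0 .
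\end{equation}
This completes the proof of Eq.~(\ref{bound}).

The two bounds coincide when $N_c\to\infty$ at fixed $N_c\tau$. In this limit
\begin{equation}
R_1=\Bigl[\frac{\alpha_s(Q)}{\alpha_s(M_f)}\Bigr]^{N_c/\beta_0},\qquad
R_2=\Bigl[\frac{\alpha_s(Q)}{\alpha_s(M_f)}\Bigr]^{3N_c/2\beta_0}.
\label{largeN}
\end{equation}
This resembles the large-$N_c$ simplification of twist-three evolution found by Ali, Braun and Hiller~\cite{abh}. Table~\ref{tab} shows that Eq.~(\ref{largeN}) is accurate to a few percent for $N_c=3$. The cutoff implies $z\bar z\ge p_c^2/M_f^2$, so the lower bound is uniform over the integration region in Eq.~(\ref{cos}).

\begin{table}[h]
\caption{The bounds of Eq.~(\ref{bound}) at $z=1/2$ for $N_c=3$ and $n_f=4$, rounded outward. Both factors equal one in the order-$\alpha_s$ calculation.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$\alpha_s(M_f)/\alpha_s(Q)$&$R_1$&$R_2$\\ \hline
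1.25&0.916--0.923&0.880--0.887\\
1.50&0.852--0.865&0.792--0.804\\
2.00&0.759--0.780&0.670--0.688\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now compare with two full QCD calculations which were not used in the derivation. The first concerns the $T$-odd terms. At $\tau=0$, Eq.~(\ref{sin}) predicts that the partonic ratio of the $\sin m\phi$ and $\cos m\phi$ coefficients is $\pi a_sE_m(z)$ for a left-handed quark. For a right-handed quark the sign is reversed.

The order-$\alpha_s^2$ coefficients for a right-handed quark are given in Eqs.~(18) and (19) of the arXiv version of Ref.~\cite{abele}. For unit charge and $x\to1$, with $q_T^2/Q^2=\bar x\bar z/xz$, they are
\begin{align}
C^{\sin\phi}&=C_Fz\Bigl[2C_F-(C_A-2C_F)\frac{\ln z}{\bar z}\Bigr]\frac Q{q_T},\nonumber\\
C^{\sin2\phi}&=-C_Fz\Bigl[\frac{C_A+(1-3z)C_F}{\bar z}-(C_A-2C_F)\frac{(1-2z)\ln z}{\bar z^2}\Bigr].
\end{align}
The brackets are exactly $E_1$ and $E_2$. In the same normalization, with one power of $\alpha_s$ less, the cosine coefficients are $-4C_FzQ/q_T$ and $4C_Fz$. Both ratios are $-\alpha_sE_m/4=-\pi a_sE_m$, so the sign, the normalization and the $z$ dependence agree.

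The second comparison tests the iteration of the kernel. If no hadron is observed, $2W_{11}$ becomes the longitudinal structure function. We take Mellin moments with respect to $x$ and choose $\mu^2=Q^2e^{-L}$, where $L=\ln N+\gamma_E$. The factor $U$ and the quark distribution are common to $F_L$ and $F_2$. The ratio of their coefficient functions is thus
\begin{equation}
\frac{C_L(N)}{C_2(N)}=\frac{4C_Fa_s(\mu)}N\int_0^1dz\,2z\,R_1^2(z,\tau).
\end{equation}
Because $H_1$ is symmetric with the weight $z$, the logarithm of the integral is $-2\tau\overline{E_1}+2\tau^2(\overline{E_1^2}-\overline{E_1}^{\,2})+\cdots$. Here the overline denotes the average with the weight $2z$. The averages of $\ln z/\bar z$ and of its square are $2(1-\zeta_2)$ and $4(\zeta_2-\zeta_3)$. Hence
\begin{equation}
\ln\frac{NC_L}{4C_Fa_s(Q)C_2}=\Bigl[\beta_0-4C_F+\frac{4(1-\zeta_2)}{N_c}\Bigr]\tau-\frac8{N_c^2}\bigl(1-3\zeta_2+\zeta_3+\zeta_2^2\bigr)\tau^2+\cdots .
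\end{equation}
With $\tau=a_sL+\beta_0a_s^2L^2/2+\cdots$ and $\ln C_2=a_sC_F(2L^2+3L)+\cdots$, this agrees with the two- and three-loop results in Eqs.~(21) and (22) of Ref.~\cite{mv}. The $\tau^2$ term is precisely the three-loop term which was found there to depart from the exponentiation pattern of $F_2$.

The same expansion predicts the threshold logarithms of the cosine harmonics at order $\alpha_s^2$. We give them for the cross section integrated over $P_T$. This is allowed for $m=1,2$, since the integrand behaves as $s^{m/2-1}$ at small $s$, up to logarithms. Let $c_m^j(N,z)$ be the coefficient of $F_q$ and $D_j$ in $\int dP_T^2\,{\rm Re}\,W_{m0}$, with all scales set to $Q$. Define
\[
\omega_1^q=\sqrt{2z^3/\bar z},\qquad \omega_2^q=z,\qquad \omega_m^g(z)=(-1)^m\omega_m^q(\bar z),
\]
and $E_m^q=E_m(z)$, $E_m^g=E_m(\bar z)$. For all other partons $\omega_m^j=0$.

At first order, $U$ contributes $C_F(-2L^2+6L)$, the evolution of $F_q$ from $Q$ to $\mu$ contributes $C_F(4L^2-3L)$, and the running coupling contributes $\beta_0L$. Including $R_m$ and the evolution $dD_k/d\ln\mu^2=a_s\sum_jP_{jk}\otimes D_j$, we obtain
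\begin{align}
c_m^j=2C_Fa_s\frac{\Gamma(m/2)}{N^{m/2}}\Bigl\{\omega_m^j+a_s\Bigl[&\bigl(2C_FL^2+(3C_F+\beta_0-E_m^j)L\bigr)\omega_m^j\nonumber\\
&-L\sum_kP_{jk}\otimes\omega_m^k+O(L^0)\Bigr]+O(a_s^2)\Bigr\}.
\label{two}
\end{align}
A complete analytic calculation at order $\alpha_s^2$ must reproduce these terms.

\section{Discussion}

At lowest order the asymmetries do not depend on $\alpha_s$. This property is lost near threshold, and the operators in Eq.~(\ref{ops}) show why. In the denominator the weak current creates one quark, which radiates the gluon at the scale $M_f$. In the amplitudes with $m=1,2$ the quark and the gluon are both created at the scale $Q$. Soft gluons see only their total color, so the double logarithms cancel. Collinear gluons resolve the pair, and they leave the single logarithms contained in $R_m$.

The bounds fix the direction of this effect. Since $0<R_m\le e^{-N_cS_m\tau}$, the quark and gluon fragmentation terms in Eq.~(\ref{cos}) are each reduced and neither changes sign. The comparison here is with the lowest-order formula using $F_q$ and $D_j$ at the scale $M_f$. For large $N_c$ the whole curve of $\langle\cos m\phi\rangle$ against $p_c$ is multiplied by a constant. Positivity also gives
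\[
H_mR_m=e^{-\tau H_m}E_m\ge N_cS_mR_m .
\]
Each partonic sine term therefore has the same sign as the corresponding cosine term. For large $N_c$,
\begin{equation}
\frac{\langle\sin\phi\rangle}{\langle\cos\phi\rangle}=\frac{N_c}4\alpha_s(M_f),\qquad
\frac{\langle\sin2\phi\rangle}{\langle\cos2\phi\rangle}=\frac{3N_c}8\alpha_s(M_f),
\end{equation}
independently of the parton distributions, the fragmentation functions and $p_c$.

The enhancement for antileptons survives all higher orders. Neutrinos and positrons both emit a $W^+$, so they probe the same $W_{mn}$. The same is true of electrons and antineutrinos. At equal $x_H$, $y$, $Q$ and cuts, Eq.~(\ref{lep}) and the power counting give
\begin{equation}
\frac{\langle\cos m\phi\rangle_{e^+}}{\langle\cos m\phi\rangle_{\nu}}
=\frac{\langle\cos m\phi\rangle_{\bar\nu}}{\langle\cos m\phi\rangle_{e^-}}=\frac1{(1-y)^m},\qquad m=1,2 .
\label{beam}
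\end{equation}
Chay and Kim noticed the factor $1/(1-y)$ in the order-$\alpha_s$ integrand at large $p_c$~\cite{ck}. At leading power in $1-x_H$, Eq.~(\ref{beam}) holds to all orders in $\alpha_s$, and not only at NLL accuracy.

Our result has definite limits. It is the leading term for $x_H\to1$ at fixed $y$. It does not cover the range $0.05\le x_H\le0.3$ used in the numerical study of Ref.~\cite{ck}, where $\tau$ is not a large-logarithm effect and power corrections in $\lambda$ are not small. The separate limit $z_H\to1$ is not treated. Equation~(\ref{fact}) is derived at the usual level of rigor of SCET, and it assumes the same momentum regions as the inclusive threshold formula. The comparisons in Sec.~IV test both functions $E_m$ and the symmetry of $H_1$, but not the detailed form of $K_m$.

Going beyond NLL accuracy requires the one-loop hard coefficients, which have recently been calculated for power-suppressed two-jet operators~\cite{brs}. It also requires the two-loop kernels and the next order of the off-diagonal jet functions.

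\section{Conclusion}

We have extended the order-$\alpha_s$ azimuthal correlation in charged weak-current processes to all orders in the threshold region. Conservation of angular momentum assigns a definite power of $M_f/Q$ to each polarization of the $W$ boson. As a result the interference terms factorize with the ordinary quark distribution, even though $\cos2\phi$ first appears at second order in this expansion.

The Sudakov factor cancels in the asymmetries, and the remaining evolution is contained in two functions $R_1$ and $R_2$. They give the cosine moments, and their scale derivatives give the sine moments. They are simple powers of the running coupling for large $N_c$, and they are confined to narrow intervals for $N_c=3$. When $\alpha_s(M_f)/\alpha_s(Q)=1.5$, they reduce the $\cos\phi$ and $\cos2\phi$ terms at $z=1/2$ by about $14\%$ and $20\%$. The ratio between antilepton and lepton beams is unchanged.

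\end{document}
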